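\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumerate,fullpage}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\epsilon}{\varepsilon}

\title{Norms and singular vectors of nonnegative matrices and tensors\\ beyond the Perron--Frobenius range --\\ a covering theorem and a subexponential approximation scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

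\begin{document}
\maketitle

\begin{abstract}
The Perron--Frobenius theory of $\ell^{p_1,\ldots,p_m}$ singular vectors stops at $\sum_i 1/p_i=1$. For matrices, the missing range is that of the hypercontractive norms $\norm{A}_{p\to q}$, $p<q$. We prove that in this range every nonnegative $n\times n$ matrix maps the $\ell^p$ unit ball into a union of $\exp(n^{o(1)})$ balls of $\ell^q$ with radius $o(1)\norm{A}_{p\to q}$, and that the centres can be found in time $\exp(n^{o(1)})$. This gives a $(1+\epsilon)$-approximation of the norm in the same time, and locates all singular vectors with a large singular value. For nonnegative tensors of any order and arbitrary exponents, we obtain a constant factor approximation in time $\exp(n^{\delta})$ for every $\delta>0$.
\end{abstract}

\section{Introduction}

Norms of nonnegative matrices and tensors measure the smoothing of Markov chains, the density of graphs and hypergraphs, and the best constants in inequalities of Brascamp--Lieb type. For $f\in\R^{n\times\ldots\times n}$ of order $m\ge2$ and $1<p_1,\ldots,p_m<\infty$, let
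\[
\norm{f}_{p_1,\ldots,p_m}\coloneqq\max_{\norm{\vc x_i}_{p_i}=1}|f(\vc x_1,\ldots,\vc x_m)|,
\qquad
f(\vc x_1,\ldots,\vc x_m)\coloneqq\sum_{j\in[n]^m}f_j\,x_{1,j_1}\cdots x_{m,j_m}.
\]
Unequal dimensions are covered by padding with zeros. The critical points of this problem are the $\ell^{p_1,\ldots,p_m}$ singular vectors of $f$ \cite{Lim}. For $m=2$ we write $f(\vc x_1,\vc x_2)=\ps{\vc x_2}{A\vc x_1}$, $p=p_1$ and $q=p_2'$, where the prime denotes the H\"older conjugate. The norm is then $\norm{A}_{p\to q}=\max_{\norm{\vc x}_p=1}\norm{A\vc x}_q$.

For weakly irreducible $f\ge0$, Gautier and Hein \cite{GH} showed that there is exactly one positive singular vector, that it attains the norm, and that a power method finds it. They need a condition on the exponents, later relaxed to $\sum_i1/p_i\le1$ \cite{GTH}. For matrices both conditions read $p\ge q$. Beyond this threshold uniqueness fails and local maxima appear. Two questions remain there. How many essentially different maximal singular vectors can there be? Does nonnegativity still help to compute the norm?

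Our main result addresses both questions for matrices, in the whole missing range and with no assumption other than nonnegativity. Running times are stated up to a factor polynomial in the length of the input, and in algorithmic statements the exponents are fixed rational numbers.

\begin{thm}\label{main}
Let $1<p<q<\infty$. There exist $\gamma>0$ and $n_0$ with the following property. For every $n\ge n_0$ and every nonnegative $A\in\R^{n\times n}$ there is a set $\cN\subset\R^n$ such that
\[
|\cN|\le\exp\big(e^{(\log n)^{1-\gamma}}\big)
\qquad\text{and}\qquad
\max_{\norm{\vc x}_p\le1}\ \min_{\vc z\in\cN}\ \norm{A\vc x-\vc z}_q\le e^{-(\log n)^{\gamma}}\,\norm{A}_{p\to q}.
\]
A deterministic algorithm computes $\cN$ in time $\exp\big(e^{(\log n)^{1-\gamma}}\big)$.
\end{thm}

Both hypotheses are needed. At a constant radius, a nonnegative matrix with $p\ge q$ can require $e^{cn}$ balls, and a matrix with signs and $2=p<q$ can require $\exp(cn^{2/q})$ balls (Section \ref{relation}).

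\begin{cor}\label{scheme}
Fix $1<p<q<\infty$ and $\epsilon>0$. Given a nonnegative $A\in\R^{n\times n}$, one can compute in time $\exp(n^{o(1)})$
\begin{enumerate}[i)]
\item a vector $\vc x$ with $\norm{\vc x}_p=1$ and $\norm{A\vc x}_q\ge(1-\epsilon)\norm{A}_{p\to q}$;
\item a list of pairs $(\vc y_1,\vc y_2)$ such that every normalized singular vector $(\vc x_1,\vc x_2)$ with singular value at least $\epsilon\norm{A}_{p\to q}$ satisfies $\norm{\vc x_i-\vc y_i}_{p_i}\le\epsilon$, $i=1,2$, for some pair in the list.
\end{enumerate}
In particular, under the Exponential Time Hypothesis, there is no $\epsilon>0$ for which approximating the hypercontractive norm of a nonnegative matrix within $1+\epsilon$ is NP-hard.
\end{cor}

Part ii) is what takes the place of uniqueness beyond the threshold. The proof of Theorem \ref{main} describes an unknown near-maximizer by short programs, while the price of the information given to these programs is slowly lowered (Proposition \ref{chain}). This step works for every order and gives the following result for tensors.

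\begin{thm}\label{tensor}
There is an absolute constant $C$ such that, for all fixed $m\ge2$, $1<p_1,\ldots,p_m<\infty$ and $0<\delta<1$, a deterministic algorithm running in time $O(\exp(n^\delta))$ finds, for every nonnegative tensor $f$ of order $m$, unit vectors with
\[
f(\vc x_1,\ldots,\vc x_m)\ge e^{-Cm^2/\delta}\,\norm{f}_{p_1,\ldots,p_m}.
\]
\end{thm}

We do not obtain a quasi-polynomial bound in Theorem \ref{main}, nor the ratio $1+\epsilon$ for $m\ge3$. Part ii) of Corollary \ref{scheme} is in general false for $m=3$ (Example \ref{matmul}).

For nonnegative matrices with $p\ge q$, the power method goes back to Boyd \cite{Boyd}, and the norm can be approximated to any accuracy in polynomial time \cite{Steinberg,BV,PS}. For $p<q$, the power method converges when the Birkhoff contraction ratio of $A$ is small enough \cite{GHT}. The other results we know for $p<q$ do not use nonnegativity. Barak et al.\ \cite{BBH} solve a constant gap version of the $2\to q$ problem in time $\exp(n^{2/q})$, and show that it is NP-hard for $q=4$ under the Small-Set Expansion Hypothesis. In polynomial time there are polynomial ratios \cite{HT} and additive approximations \cite{ABH}. Corollary \ref{scheme} lowers the exponent $2/q$ to $o(1)$ for nonnegative matrices, with relative error $\epsilon$. The covering numbers of the identity are classical \cite{Schutt}, but we know of no earlier bound like Theorem \ref{main} for arbitrary nonnegative matrices.

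For tensors the exact problem is NP-hard \cite{HL}, and nonnegative instances in the Perron--Frobenius range can be treated by geometric programming \cite{FG}. Outside that range, the work closest to ours concerns forms of degree $m$ with nonnegative coefficients on the Euclidean sphere. Barak, Kelner and Steurer \cite{BKS} approximate the maximum in quasi-polynomial time, with an additive error measured by the spectral norm of a flattening; see \cite{LW} for the optimality of their algorithm. That norm can exceed the maximum by a power of $n$. Bhattiprolu et al.\ \cite{BGGLT} obtain the ratio $O((n/k)^{m/4-1/2})$ in time $n^{O(k)}$, which is constant only when $k$ is of order $n$. By polarization, Theorem \ref{tensor} gives a constant ratio for their problem in time $\exp(n^\delta)$.

Several ingredients come from elsewhere. The entropic form of the norm is the duality of \cite{AG,CC}, and Lemma \ref{slow} uses the strong data processing inequality of \cite{AG}. Conditioning with entropy as a potential appears in \cite{BRS,BKS}, and testing an entropy minimizer against conditionally independent copies appears in \cite{GGMT}. The telescoping in Proposition \ref{chain} was suggested by the area theorem of coding theory \cite{MMU}. Section \ref{dominated} combines the standard iteration of a hypercontractive bound (see \cite{DSC}, and \cite{Miclo} for spectral consequences) with subspace enumeration \cite{ABS}.

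Section \ref{notations} fixes the notation. Section \ref{dominated} proves a version of Theorem \ref{main} for vectors dominated by a known vector. In Section \ref{stable} we introduce stable states and prove the estimate behind Theorem \ref{tensor}. Section \ref{decay} removes the domination assumption for matrices. Section \ref{relation} treats the symmetric eigenvalue problem and the limits of the results, and Section \ref{computation} gives the algorithms.

\section{Notations and an entropic characterization of the norm}\label{notations}

We assume that $f\ge0$, $f\neq0$ and that $n$ is large. Put $L\coloneqq\log n$, $a_i\coloneqq1/p_i$, $\Omega\coloneqq[n]^m$ and $\norm f\coloneqq\norm f_{p_1,\ldots,p_m}$. Products, powers and inequalities of vectors are entrywise, and $\psi_r(\vc x)\coloneqq|\vc x|^{r-1}\mathrm{sign}(\vc x)$. In statements about matrices, $C$ denotes a constant that depends only on $p$ and $q$ and may change from line to line.

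A probability distribution $\rho$ on $\Omega$ has marginals $\rho_1,\ldots,\rho_m$ and Shannon entropy $H(\rho)$. For any $\omega\ge0$ let $\KL\rho\omega\coloneqq\sum\rho\log(\rho/\omega)$. By Jensen's inequality this is at least $-\log\sum\omega$. If $\rho$ is supported where $f>0$, define
\[
F(\rho)\coloneqq\E_\rho\log f+H(\rho)-\sum_{i}a_iH(\rho_i),
\qquad
\tilde\rho(j)\coloneqq f_j\prod_i\rho_i(j_i)^{a_i}.
\]

\begin{lem}\label{entropic}
We have $\sum\tilde\rho\le\norm f$ and $F(\rho)=-\KL\rho{\tilde\rho}\le\log\norm f$. Conversely, let $\vc x_i\ge0$, $\norm{\vc x_i}_{p_i}\le1$ and $f(\vc x)>0$. Then $\mu(j)\coloneqq f_j\prod_ix_{i,j_i}/f(\vc x)$ satisfies $F(\mu)\ge\log f(\vc x)$.
\end{lem}
\begin{proof}
The vectors $\rho_i^{a_i}$ are unit vectors and $\sum\tilde\rho=f(\rho_1^{a_1},\ldots,\rho_m^{a_m})$, which gives the first part. For the second, $F(\mu)=\log f(\vc x)+\sum_ia_i\KL{\mu_i}{\vc x_i^{p_i}}$.
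\end{proof}

\begin{lem}\label{tails}
Let $\rho$ be a distribution, $\omega\ge0$, $\sum\omega\le1$ and $d\coloneqq\KL\rho\omega<\infty$. Then
\begin{enumerate}[a)]
\item $\E_\rho\log^+(\rho/\omega)\le d+1$;
\item $\E_\rho\log^+\xi\le d+2$ for every $\xi\ge0$ with $\sum\omega\xi\le1$;
\item $\rho(S)\log(1/\omega(S))\le d+2$ for every set $S$ with $\rho(S)>0$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\omega'\ge0$ has mass at most $1$, then $\E_\rho\log^+(\omega'/\rho)\le\E_\rho(\omega'/\rho)\le1$. Taking $\omega'=\omega$ gives a). For b), use $\log^+\xi\le\log^+(\rho/\omega)+\log^+(\omega\xi/\rho)$ and take $\omega'=\omega\xi$. For c), take $\xi=1_S/\omega(S)$.
\end{proof}

\section{Nonnegative matrices and dominated vectors}\label{dominated}

A vector dominated by a known vector is a bounded function on a known measure space. On that space $A$ becomes a Markov operator, and $p<q$ forces its singular values to decay.

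\begin{prop}\label{net}
Let $1<p<q<\infty$, $A\ge0$, $\vc u\ge0$, $\norm{\vc u}_p\le1$ and $s\ge1$. There is a set $\cM(A,\vc u,s)\subset\R^n_+$ with $\log|\cM(A,\vc u,s)|\le L^{Cs}$ such that, whenever $0\le\vc x\le e^s\vc u$, some $\vc z\in\cM(A,\vc u,s)$ satisfies
\[
\norm{A\vc x-\vc z}_q\le e^{-s}\norm A_{p\to q}.
\]
It is constructed from one singular value decomposition, without knowledge of $\norm A_{p\to q}$.
\end{prop}
\begin{proof}
The construction will be homogeneous in $A$, so we assume $\norm A_{p\to q}=1$. We always include $0$ in the set. This settles the case where $\vc v\coloneqq A\vc u$ has $\norm{\vc v}_q\le e^{-2s}$, so assume $\norm{\vc v}_q>e^{-2s}$. Discard the rows where $\vc v$ vanishes and put
\[
Pg\coloneqq\frac{A(\vc ug)}{\vc v},\qquad
\nu\coloneqq\frac{\vc v^q}{\norm{\vc v}_q^q},\qquad
\pi\coloneqq\nu P+\vc u^p+\frac1n .
\]
The matrix $P$ is row-stochastic, $\nu$ is a distribution, and $\pi$ has mass at most $3$. Since $\nu P\le\pi$, the operator $P\colon L^r(\pi)\to L^r(\nu)$ is a contraction for all $1\le r\le\infty$. So is its adjoint $P^*$, which is nonnegative with row sums at most $1$. Moreover,
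\[
\norm{Pg}_{L^q(\nu)}=\frac{\norm{A(\vc ug)}_q}{\norm{\vc v}_q}\le e^{2s}\norm g_{L^p(\pi)},
\]
and by duality $P^*\colon L^{q'}(\nu)\to L^{p'}(\pi)$ has norm at most $e^{2s}$.

Let $r\ge2$. If $p\le2$, set $\kappa\coloneqq q/p>1$. Jensen's inequality gives $|Pg|^{r/p}\le P(|g|^{r/p})$, so $\norm{Pg}_{L^{\kappa r}(\nu)}\le e^{2sp/r}\norm g_{L^r(\pi)}$. If $p>2$, then $q'<2$, and the same argument applies to $P^*$ with $\kappa\coloneqq p'/q'>1$. In both cases
\[
\norm{P^*P}_{L^r(\pi)\to L^{\kappa r}(\pi)}\le e^{4s/r}.
\]
Apply this $t\coloneqq\lceil\log L/\log\kappa\rceil$ times, starting from $r=2$. The exponents $4s/r$ form a geometric series. Also, $\pi\ge1/n$ and $\kappa^t\ge L$ give $\norm g_\infty\le e\norm g_{L^{2\kappa^t}(\pi)}$. Hence $(P^*P)^t\colon L^2(\pi)\to L^\infty$ has norm at most $e^{Cs}$. Every row of its kernel therefore has $L^2(\pi)$ norm at most $e^{Cs}$, and its Hilbert--Schmidt norm is at most $\sqrt3\,e^{Cs}$. In terms of the singular values $\lambda_1\ge\lambda_2\ge\ldots$ of $P\colon L^2(\pi)\to L^2(\nu)$, this says $\sum_l\lambda_l^{4t}\le e^{Cs}$. With $\theta\coloneqq e^{-2qs}/4$, at most $e^{Cs}\theta^{-4t}\le M\coloneqq\lceil L^{Cs}\rceil$ of them exceed $\theta$.

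Let $Y$ be the span of the first $M$ left singular vectors (all of them if there are fewer). In the corresponding orthonormal coordinates, take a grid of mesh $\theta/\sqrt M$ in the cube $[-1,1]^{\dim Y}$. Truncate the values of each grid function to $[0,1]$, and for each resulting function $\varphi$ put $e^s\vc v\varphi$ into the set. The bound on the cardinality follows.

Now write $\vc x=e^s\vc ug$ with $0\le g\le1$. Then $0\le Pg\le1$, and $Pg$ is within $\sqrt3\,\theta$ of $Y$ in $L^2(\nu)$. Truncation does not increase the distance to $Pg$, so some $\varphi$ has $\norm{Pg-\varphi}_{L^2(\nu)}\le3\theta$. Since $|Pg-\varphi|\le1$,
\[
\norm{A\vc x-e^s\vc v\varphi}_q=e^s\norm{\vc v}_q\norm{Pg-\varphi}_{L^q(\nu)}\le e^s(4\theta)^{\min(1,2/q)}\le e^{-s}.\qedhere
\]
\end{proof}

\section{Stable states and the norm of a nonnegative tensor}\label{stable}

We first describe the distributions that the algorithms enumerate.

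\begin{defi}\label{program}
A \emph{program} of length $N$ is a sequence $Q^0,\ldots,Q^N$ of distributions on $\Omega$. The first one is uniform, and each later one is obtained from earlier members $Q,Q'$ by one of these rules:
\begin{enumerate}[(R1)]
\item take the point mass at any $j\in\Omega$;
\item for some $i\in[m]$, take $j\mapsto Q_i'(j_i)\,Q(j\mid j_i)$;
\item normalize $j\mapsto f_j\prod_iQ_i(j_i)^{a_i}$.
\end{enumerate}
For Theorem \ref{main} only, we fix a parameter $s\ge2$ and also allow the rule
\begin{enumerate}[(R4)]
\item[(R4)] normalize $j\mapsto f_j\,\psi_{p_1'}(\vc z_1)_{j_1}\psi_{p_2'}(\vc z_2)_{j_2}$, where $\vc z_1\in\cM(A^{\top},Q_2^{a_2},s)$ and $\vc z_2\in\cM(A,Q_1^{a_1},s)$.
\end{enumerate}
An undefined conditional distribution or normalization is taken to be uniform. The last member of a program is its \emph{output}.
\end{defi}

Fix an integer $1\le T\le L$ and put
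\[
\Delta\coloneqq\frac LT,\qquad\zeta\coloneqq\frac L{T^2},\qquad\tau_t\coloneqq\frac tT,\qquad N\coloneqq2^{(m+2)T+1}.
\]
Let $\cL$ be the set of outputs of programs of length at most $N$, and let
\[
\lambda\coloneqq\max_{Q\in\cL}f(Q_1^{a_1},\ldots,Q_m^{a_m})\le\norm f .
\]
The remaining objects are used only in the analysis. Fix a distribution $\mu$ supported where $f>0$, and let $J=(J_1,\ldots,J_m)$ have law $\mu$.

\begin{defi}
A \emph{state} $\sigma$ consists of a finitely valued random variable $W$, distributed jointly with $J$, and of a program for each value of $W$. The output $Q_W$ must satisfy $Q_W(J)>0$ almost surely. A state $\sigma'$ with variable $W'$ is an \emph{$\ell$-extension} of $\sigma$ if $W$ is a function of $W'$ and the program of $W'$ continues that of $W$ by at most $\ell$ members.
\end{defi}

The probability space may be enlarged to define $W'$. To a state we attach the conditional entropies and the cross entropies
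\[
H\coloneqq H(J\mid W),\quad H_i\coloneqq H(J_i\mid W),\quad
h\coloneqq-\E\log Q_W(J),\quad h_i\coloneqq-\E\log Q_{W,i}(J_i),
\]
and the errors $c\coloneqq h-H$ and $c_i\coloneqq h_i-H_i$. If $\rho_w$ is the law of $J$ given $W=w$, then $c=\E\,\KL{\rho_W}{Q_W}$, and likewise for $c_i$. Hence $0\le c_i\le c$. We also put
\[
F\coloneqq\E\log f_J+H-\sum_ia_iH_i=\E F(\rho_W),\qquad
G\coloneqq\E\log f_J+h-\sum_ia_ih_i,
\]
and, for $0\le\tau\le1$,
\[
V^\tau\coloneqq H-\tau h=(1-\tau)H-\tau c,\qquad V_i^\tau\coloneqq H_i-\tau h_i=(1-\tau)H_i-\tau c_i .
\]
Thus $V^\tau$ weighs the information that $W$ reveals against the error of its program. A state $\sigma$ is \emph{$(\tau,\ell)$-stable} if every $\ell$-extension $\sigma'$ has $V^\tau(\sigma')\le V^\tau(\sigma)+\zeta$. The next lemma shows that stability passes to each coordinate.

\begin{lem}\label{onesided}
Let $\sigma'$ be an $\ell$-extension of $\sigma$ and $i\in[m]$. There is an $(\ell+1)$-extension $\sigma^{(i)}$ of $\sigma$ for which $H_i$ and $h_i$ are the same as for $\sigma'$, while $H-H_i$ and $h-h_i$ are the same as for $\sigma$. Consequently, if $\sigma$ is $(\tau,\ell+1)$-stable, then $V_i^\tau(\sigma')\le V_i^\tau(\sigma)+\zeta$.
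\end{lem}
\begin{proof}
Given $(W,J)$, draw $W''$ from the conditional law of $W'$ given $(W,J_i)$. Then $(W'',J_i)$ has the law of $(W',J_i)$, the variable $W$ is a function of $W''$, and $H(J\mid J_i,W'')=H(J\mid J_i,W)$. To the value $W''$ assign its program in $\sigma'$, followed by (R2) with $Q'$ the output of that program and $Q=Q_W$. This gives the stated identities. They imply $V^\tau(\sigma^{(i)})-V^\tau(\sigma)=V_i^\tau(\sigma')-V_i^\tau(\sigma)$.
\end{proof}

\begin{prop}\label{chain}
There are states $\sigma_0,\ldots,\sigma_T$, with $W$ constant in $\sigma_0$ and all programs of length at most $N$, and integers $\ell_t\ge2$ such that the following hold for $0\le t\le t'\le T$.
\begin{enumerate}[a)]
\item $\sigma_t$ is $(\tau_t,\ell_t)$-stable, and $\sigma_{t'}$ is an $(\ell_t-2)$-extension of $\sigma_t$.
\item $h(\sigma_{t'})\le h(\sigma_t)\le mL$ and $V^{\tau_{t'}}(\sigma_{t'})\ge V^{\tau_{t'}}(\sigma_t)$.
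\item $G(\sigma_t)\le\log\lambda+\Delta$ if $t\ge1$.
\item $F(\sigma_t)-\tau_tG(\sigma_t)\ge F(\mu)-\frac1T\sum_{l=1}^tG(\sigma_l)-2m\Delta$.
\item $\frac1T\sum_{l=1}^TG(\sigma_l)\ge F(\mu)-3m\Delta$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\sigma_0$ have constant $W$ and the program of length $0$, so that $h(\sigma_0)=mL$. Put $\ell_0\coloneqq N$. Conditioning does not increase entropy, so $\sigma_0$ is $(0,\ell_0)$-stable.

Start with the current state $\sigma_0$ and the index $t=1$, and run rounds $k=1,\ldots,(m+2)T$ with budgets $N_k\coloneqq2^{-k}N$. If the current state is not $(\tau_t,N_k)$-stable, replace it by an $N_k$-extension that increases $V^{\tau_t}$ by more than $\zeta$. Otherwise call it $\sigma_t$, set $\ell_t\coloneqq N_k$ and increase $t$ by one. Stop when $\sigma_T$ is defined. The budgets after round $k$ add up to $N_k-2$. Thus a) holds, and it also holds with any intermediate state in place of $\sigma_{t'}$.

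Suppose that $r_t$ replacements have been made at index $t$, leading to the state $\sigma$. Since $V^{\tau_t}=V^{\tau_{t-1}}-h/T$ and $\sigma_{t-1}$ is stable,
\begin{equation}\label{count}
r_t\zeta\le V^{\tau_t}(\sigma)-V^{\tau_t}(\sigma_{t-1})\le\zeta+\frac{h(\sigma_{t-1})-h(\sigma)}T .
\end{equation}
Summing over the indices reached so far, the total number of replacements never exceeds $T+mL/(T\zeta)=(m+1)T$. Hence $\sigma_T$ is defined before the rounds run out.

b) If $r_t=0$, then $\sigma_t=\sigma_{t-1}$. Otherwise \eqref{count} gives $h(\sigma_t)\le h(\sigma_{t-1})$. In both cases $V^{\tau_t}(\sigma_t)\ge V^{\tau_t}(\sigma_{t-1})$. As $h$ does not increase, this inequality persists when $\tau_t$ is replaced by a larger value, and b) follows.

c) Extend $\sigma_t$ by applying (R3) to $Q_W$, keeping $W$. The normalizing constant is at most $\lambda$, so the new cross entropy satisfies $h'\le\sum_ia_ih_i-\E\log f_J+\log\lambda$. Stability gives $h-h'\le\zeta/\tau_t\le\Delta$.

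d) Put $\Lambda^\tau\coloneqq F-\tau G=(1-\tau)\E\log f_J+V^\tau-\sum_ia_iV_i^\tau$. By Lemma \ref{onesided} and then b),
\[
\Lambda^{\tau_{l-1}}(\sigma_l)-\Lambda^{\tau_{l-1}}(\sigma_{l-1})
\ge V^{\tau_{l-1}}(\sigma_l)-V^{\tau_{l-1}}(\sigma_{l-1})-m\zeta
\ge-\frac{h(\sigma_{l-1})-h(\sigma_l)}T-m\zeta .
\]
Furthermore, $\Lambda^{\tau_l}(\sigma_l)=\Lambda^{\tau_{l-1}}(\sigma_l)-G(\sigma_l)/T$ and $\Lambda^0(\sigma_0)=F(\mu)$. Sum over $l\le t$.

e) The extension with $W'=(W,J)$ that outputs the point mass at $J$ has $V^1=0$. Since $V^1=-c$, stability gives $c(\sigma_T)\le\zeta$. Hence $\Lambda^1(\sigma_T)=\sum_ia_ic_i-c\le m\zeta\le m\Delta$. Now use d) with $t=T$.
\end{proof}

\begin{cor}\label{ratio}
We have $\lambda\ge n^{-(3m+1)/T}\norm f$.
\end{cor}
\begin{proof}
The norm is attained at nonnegative vectors, so Lemma \ref{entropic} gives $\mu$ with $F(\mu)=\log\norm f$. Combine c) and e).
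\end{proof}

\section{Decay analysis and proof of the main Theorem}\label{decay}

In this section $m=2$, rule (R4) is allowed, and $p<q$, that is, $a_1+a_2>1$. The set $\cL$ does not change when $A$ is scaled, so we assume $\norm f=1$. For a state put
\[
D\coloneqq-F,\qquad B\coloneqq G-F=c-a_1c_1-a_2c_2 .
\]
By Lemma \ref{entropic}, \emph{every} state has $D\ge0$. For $1/T\le\tau<1$ write $K\coloneqq\tau/(1-\tau)$, and recall that $\zeta/\tau\le\Delta$.

If $\mu$ is nearly optimal, then $D$ and $|B|$ are small at most of the states $\sigma_t$. We show that at such states the error $c$ cannot drop quickly (Lemma \ref{slow}), and that it is small once $K$ is large (Lemma \ref{top}). It must then be small already for small $K$, where $W$ reveals very little about $J$. Set
\[
\beta\coloneqq\tfrac12(a_1+a_2-1)\min(1-a_1,1-a_2)\in(0,\tfrac12).
\]

\begin{lem}\label{slow}
Let $\sigma$ be $(\tau,\ell+2)$-stable, with $1/T\le\tau<1$. Let $\sigma'$ be an $\ell$-extension of $\sigma$ with $H(\sigma)-H(\sigma')\le(1+\beta)Kc(\sigma)$. Then
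\[
c(\sigma)\le C\Big(c(\sigma')+|B(\sigma)|+\frac{D(\sigma)}K+\Delta\Big).
\]
\end{lem}
\begin{proof}
Quantities without an argument refer to $\sigma$. Put $c'\coloneqq c(\sigma')$ and $I_i\coloneqq H_i-H_i(\sigma')$. From $D(\sigma')\ge0$ we get
\begin{equation}\label{twosided}
a_1I_1+a_2I_2\le H-H(\sigma')+D\le(1+\beta)Kc+D .
\end{equation}
Let $\{i,k\}=\{1,2\}$, take $\sigma^{(i)}$ from Lemma \ref{onesided}, and put $I\coloneqq H_k-H_k(\sigma^{(i)})$. In passing from $\sigma$ to $\sigma^{(i)}$, both $H$ and $H_i$ decrease by $I_i$. So $D(\sigma^{(i)})\ge0$ reads
\begin{equation}\label{sdpi}
a_kI\le D+(1-a_i)I_i .
\end{equation}
Next, $c_k(\sigma^{(i)})\le c(\sigma^{(i)})=c_i(\sigma')+c-c_i\le c'+c-c_i$. Apply the last assertion of Lemma \ref{onesided} to the $(\ell+1)$-extension $\sigma^{(i)}$ and the coordinate $k$. This gives
\begin{equation}\label{transfer}
I\ge K\big(c_k-c_k(\sigma^{(i)})-\Delta\big)\ge K(c_1+c_2-c-c'-\Delta).
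\end{equation}
By the definition of $B$, we have $a_k(c_1+c_2-c)=(1-a_i)c_i+(1-a_k)(c-c_i)-B$. Hence \eqref{sdpi} and \eqref{transfer} yield
\[
(1-a_i)c_i+(1-a_k)(c-c_i)\le(1-a_i)\frac{I_i}K+X,
\qquad X\coloneqq c'+|B|+\frac DK+\Delta .
\]
Multiply by $a_i/(1-a_i)$, add the inequalities for $i=1,2$, and use $c\ge c_i$ and \eqref{twosided}:
\[
\sum_ia_ic_i+\min(1-a_1,1-a_2)\sum_ia_i(c-c_i)\le(1+\beta)c+CX .
\]
The two sums equal $c-B$ and $(a_1+a_2-1)c+B$. The left side is therefore at least $(1+2\beta)c-2|B|$, and so $\beta c\le CX$.
\end{proof}

\begin{lem}\label{top}
Let $\sigma$ be $(\tau,1)$-stable, with $1/2\le\tau<1$ and $K\ge40L/s$. Then $c(\sigma)\le C(D(\sigma)+\Delta)$.
\end{lem}
\begin{proof}
We build a $1$-extension with a small error. Fix a value $w$ of $W$, and write $\rho=\rho_w$, $Q=Q_w$, $c_w\coloneqq\KL\rho Q$ and $D_w\coloneqq\KL\rho{\tilde\rho}$. The averages of $c_w$ and $D_w$ are $c$ and $D$, and $\sum\tilde\rho\le1$. Define
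\[
S_i\coloneqq\{\rho_i\le e^sQ_i\}\subset[n],\qquad
\vc x_i\coloneqq\rho_i^{a_i}1_{S_i},\qquad
\vc g_2\coloneqq A\vc x_1,\qquad\vc g_1\coloneqq A^{\top}\vc x_2 .
\]
Then $\vc x_i\le e^sQ_i^{a_i}$. Apply Proposition \ref{net} to $A$ and to $A^\top\colon\ell^{q'}\to\ell^{p'}$. We get $\vc z_1,\vc z_2$, admissible in (R4), with $\norm{\vc g_k-\vc z_k}_{p_k'}\le e^{-s}$. Let $\hat Q$ be the resulting distribution. As $\norm{\vc z_k}_{p_k'}\le2$, its normalizing constant is at most $C$.

Call $j\in\Omega$ \emph{good} if $j_k\in S_k$ and $z_{k,j_k}\ge g_{k,j_k}/2$ for $k=1,2$. By Lemma \ref{tails} a), we have $\rho_i([n]\setminus S_i)\le(c_w+1)/s$. For $\{i,k\}=\{1,2\}$, the set of $j$ with $j_i\in S_i$ and $z_{k,j_k}<g_{k,j_k}/2$ has $\tilde\rho$-mass
\[
\sum_{l\,:\,z_{k,l}<g_{k,l}/2}g_{k,l}\,\rho_k(l)^{a_k}\le2\norm{\vc g_k-\vc z_k}_{p_k'}\le2e^{-s},
\]
by H\"older's inequality. By Lemma \ref{tails} c) and $s\ge2$, its $\rho$-mass is at most $2(D_w+2)/s$. Altogether,
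\begin{equation}\label{bad}
\rho(\text{not good})\le10(c_w+D_w+1)/s .
\end{equation}

Next put $\xi_k(j)\coloneqq1_{S_i}(j_i)\,\rho_k(j_k)^{1-a_k}/g_{k,j_k}$, and $\xi_k(j)\coloneqq0$ if $g_{k,j_k}=0$. Summing first over $j_i$ shows that $\sum\tilde\rho\,\xi_k\le1$. If $j$ is good and $\rho(j)>0$, then $g_{k,j_k}>0$ for both $k$. Since $(1-a_k)(p_k'-1)=a_k$, such a $j$ satisfies
\[
\frac{\rho(j)}{\hat Q(j)}\le C\,\frac{\rho(j)}{\tilde\rho(j)}\prod_{k}\frac{\rho_k(j_k)^{a_k}}{z_{k,j_k}^{\,p_k'-1}}
\le C\,\frac{\rho(j)}{\tilde\rho(j)}\prod_k\big(2\xi_k(j)\big)^{p_k'-1}.
\]
By Lemma \ref{tails} a) and b),
\begin{equation}\label{good}
\E_\rho\big[1_{\text{good}}\log^+(\rho/\hat Q)\big]\le C(D_w+1).
\end{equation}

Define $\sigma'$ as follows. If $J$ is good, let $W'\coloneqq(W,*)$ and output $\hat Q$. Otherwise let $W'\coloneqq(W,J)$ and output the point mass at $J$, which has no error. Conditioning on the good event adds $\rho(\text{good})\log(1/\rho(\text{good}))\le1$ to the error, so \eqref{good} gives $c(\sigma')\le C(D+1)$. By \eqref{bad},
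\[
H-H(\sigma')=H(W'\mid W)\le\log2+2L\cdot10(c+D+1)/s .
\]
Stability and $K\ge\max(1,40L/s)$ now give
\[
c\le c(\sigma')+\frac{H-H(\sigma')}K+\Delta\le C(D+1)+\frac{c+D+1}2+\Delta .
\]
The claim follows because $\Delta\ge1$.
\end{proof}

\begin{prop}\label{local}
There is $\gamma\in(0,1/3]$, depending only on $p$ and $q$, such that the following holds for large $n$. Let $T\coloneqq\lfloor L^{1-\gamma}\rfloor$ and $s\coloneqq40L^{1-\gamma}$. For every $\mu$ with $F(\mu)\ge-L^\gamma$ there are a distribution $\rho$ and $Q\in\cL$ with
\[
\KL\rho\mu+\KL\rho Q\le5L^{1-\gamma}.
\]
\end{prop}
\begin{proof}
The value of $\gamma\le1/3$ is chosen at the end, and the constants below do not depend on it. Put $\eta\coloneqq L^{-\gamma}$ and note that $L^\gamma\le\Delta\le2L^\gamma$. Take the states of Proposition \ref{chain}.

Since $\lambda\le1$, parts c) and e) show that $G(\sigma_t)\le\Delta$ for $t\ge1$ and that the average of these numbers is at least $-7\Delta$. So the average of $|G(\sigma_t)|$ is at most $9\Delta$. Part d) gives $D(\sigma_t)\le|G(\sigma_t)|+6\Delta$, and $|B|\le|G|+D$. Therefore
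\begin{equation}\label{average}
\frac1T\sum_{t=1}^Te_t\le40\Delta,\qquad\text{where }e_t\coloneqq D(\sigma_t)+|B(\sigma_t)|+\Delta .
\end{equation}

Write $K_t\coloneqq\tau_t/(1-\tau_t)$ for $t<T$. Part b) gives
\begin{equation}\label{info}
H(\sigma_t)-H(\sigma_{t'})\le K_{t'}\,c(\sigma_t)\qquad\text{for }t\le t'<T .
\end{equation}
Let $b\coloneqq\sqrt{1+\beta}$ and $l^*\coloneqq\lceil2\log(1/\eta)/\log b\rceil$. For $0\le l\le l^*$, the condition $\eta b^l\le K<\eta b^{l+1}$ defines an interval of values of $\tau$ of length at least $\eta/C$. As $\eta T\to\infty$, this interval contains at least $\eta T/C$ of the points $\tau_t$. By \eqref{average}, one of them, say $\tau_{t_l}$, has $e_{t_l}\le C\Delta/\eta$.

We have $\eta\le K_{t_l}<K_{t_{l+1}}\le(1+\beta)K_{t_l}$. By a) and \eqref{info}, Lemma \ref{slow} applies to $\sigma_{t_l}$ and $\sigma_{t_{l+1}}$. Since $K_{t_{l^*}}\ge1/\eta=40L/s$, Lemma \ref{top} applies to $\sigma_{t_{l^*}}$. For some constant $C_1\ge2$ we obtain
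\[
c(\sigma_{t_l})\le C_1\big(c(\sigma_{t_{l+1}})+\Delta/\eta^2\big)\quad(l<l^*),
\qquad
c(\sigma_{t_{l^*}})\le C_1\Delta/\eta^2 .
\]
Hence $c(\sigma_{t_0})\le2C_1^{l^*+1}\Delta/\eta^2\le\eta^{-C_2}\Delta$ once $\eta\le1/2$, where $C_2\ge1$ depends only on $p$ and $q$. Choose $\gamma\coloneqq1/(C_2+2)$. Then $c(\sigma_{t_0})\le2L^{1-\gamma}$.

Finally, let $W$ be the variable of $\sigma_{t_0}$. By \eqref{info} and $c(\sigma_0)\le2L$,
\[
\E\,\KL{\rho_W}\mu=H(\sigma_0)-H(\sigma_{t_0})\le2b\eta L\le3L^{1-\gamma}.
\]
Some value $w$ therefore has $\KL{\rho_w}\mu+\KL{\rho_w}{Q_w}\le5L^{1-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\gamma,T,s$ from Proposition \ref{local}, and set
\[
\epsilon\coloneqq e^{-L^\gamma},\qquad r\coloneqq5L^{1-\gamma},\qquad\Gamma\coloneqq e^{2r+4},\qquad R\coloneqq\lceil(\Gamma/\epsilon)^p\rceil,\qquad s'\coloneqq\log(\Gamma R).
\]
Let $\vc x\ge0$, $\norm{\vc x}_p\le1$ and $\norm{A\vc x}_q\ge\epsilon$. We claim that, for some $Q\in\cL$,
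\begin{equation}\label{peel}
S\coloneqq\{\vc x^p\le\Gamma Q_1\}\qquad\text{satisfies}\qquad\norm{\vc x1_S}_p\ge\epsilon/\Gamma .
\end{equation}
Choose $\vc y\ge0$ with $\norm{\vc y}_{q'}=1$ and $\ps{\vc y}{A\vc x}=\norm{A\vc x}_q$. Let $\mu$ be the distribution that Lemma \ref{entropic} attaches to $(\vc x,\vc y)$. Then $F(\mu)\ge-L^\gamma$, so Proposition \ref{local} provides $\rho$ and $Q$, and $\KL{\rho_1}{Q_1}$ and $\KL{\rho_1}{\mu_1}$ are at most $r$. Apply Lemma \ref{tails} b) with $\omega=Q_1$ and $\xi=\vc x^p/Q_1$ on the support of $Q_1$. Markov's inequality then gives $\rho_1(S)\ge1/2$. Lemma \ref{tails} c) with $\omega=\mu_1$ gives $\mu_1(S)\ge1/\Gamma$. On the other hand,
\[
\mu_1(S)=\frac{\ps{\vc y}{A(\vc x1_S)}}{\norm{A\vc x}_q}\le\frac{\norm{\vc x1_S}_p}\epsilon .
\]
This proves \eqref{peel}.

Now let $\vc x\ge0$ be any vector with $\norm{\vc x}_p\le1$. As long as the image of the remaining vector has norm at least $\epsilon$, set its coordinates in $S$ to zero. Each step lowers the $p$-th power of the norm by at least $(\epsilon/\Gamma)^p$, so there are at most $R$ steps. Hence $\vc x=\vc x'+\vc x''$, where $\norm{A\vc x''}_q<\epsilon$ and
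\begin{equation}\label{weight}
0\le\vc x'\le e^{s'}\vc u,\qquad\vc u\coloneqq\Big(\frac1R\sum_{l=1}^RQ^{(l)}_1\Big)^{1/p},
\end{equation}
for some $Q^{(1)},\ldots,Q^{(R)}\in\cL$. Let $\cN_+$ be the union of the sets $\cM(A,\vc u,s')$ over all such $R$-tuples. As $e^{-s'}\le\epsilon$, Proposition \ref{net} shows that $A\vc x$ is within $2\epsilon$ of $\cN_+$. Splitting into positive and negative parts, the image of the whole unit ball is within $4\epsilon$ of $\cN\coloneqq\cN_+-\cN_+$.

It remains to count. Each member of a program has at most $(nN)^C\exp(L^{Cs})$ possible values, so $\log|\cL|\le CN(\log(nN)+L^{Cs})$. Moreover, $\log|\cN|\le2(R\log|\cL|+L^{Cs'})$. The numbers $\log N$, $\log R$, $s$ and $s'$ are all at most $CL^{1-\gamma}$. Therefore
\[
\log|\cN|\le\exp\big(CL^{1-\gamma}\log L\big).
\]
For large $n$, both bounds of the theorem follow with $\gamma/2$ in place of $\gamma$. The running time is checked in Section \ref{computation}.
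\end{proof}

\section{Relation with other spectral problems}\label{relation}

The norm of a Markov kernel between two weighted spaces $L^p$ and $L^q$ is the $p\to q$ norm of a rescaled nonnegative matrix. Corollary \ref{scheme} therefore applies to the hypercontractivity constants of finite Markov chains. Theorem \ref{main} also handles the $\ell^p$ eigenvalue problem, which for adjacency matrices is the $p$-spectral radius of a graph \cite{Nikiforov}. Its Perron--Frobenius range is $p\ge2$.

\begin{prop}
Fix $1<p<2$ and $\epsilon>0$. For symmetric $A\ge0$, the number $\lambda^{(p)}\coloneqq\max_{\norm{\vc x}_p\le1}\ps{\vc x}{A\vc x}$ can be approximated within a factor $1+\epsilon$ in time $\exp(n^{o(1)})$.
\end{prop}
\begin{proof}
For nonnegative unit vectors, $2\ps{\vc y}{A\vc x}\le\ps{\vc x+\vc y}{A(\vc x+\vc y)}\le4\lambda^{(p)}$. Hence $\norm A_{p\to p'}\le2\lambda^{(p)}$. Take $\cN$ from Theorem \ref{main} with $q=p'$. For each $\vc z\in\cN$, maximize the concave function $\ps{\vc z}{\vc x}-\norm{A\vc x-\vc z}_{p'}$ over the unit ball. This function is at most $\ps{\vc x}{A\vc x}$. At a maximizer $\vc x^*$ of the quadratic form, and for $\vc z$ closest to $A\vc x^*$, it is at least $(1-o(1))\lambda^{(p)}$.
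\end{proof}

The following examples show that neither hypothesis of Theorem \ref{main} can be dropped, and that matrices differ from tensors of higher order. Here $c$ is a positive constant.

\begin{ex}
Let $p\ge q$ and let $A$ be the identity, so that $\norm A_{p\to q}=n^{1/q-1/p}$. There are $e^{cn}$ vectors in $\{0,n^{-1/p}\}^n$ any two of which differ in at least $n/4$ places. They lie in the unit ball, and their images are $4^{-1/q}\norm A_{p\to q}$ apart.
\end{ex}

\begin{ex}
Let $2=p<q$. By \cite{FLM}, there are $k\ge cn^{2/q}$ and a real $n\times k$ matrix $A$ with $\norm{\vc x}_2\le\norm{A\vc x}_q\le2\norm{\vc x}_2$ for all $\vc x$. By a volume bound, the image of the unit ball contains $2^k$ points at mutual distance at least $\frac14\norm A_{2\to q}$.
\end{ex}

\begin{ex}\label{matmul}
Let $m=3$, $p_1=p_2=p_3=2$ and $n=k^2$. The form $f(X,Y,Z)=\mathrm{tr}(XYZ)$ on $k\times k$ matrices is a nonnegative tensor of norm $1$. Every unit vector $\vc v\ge0$ gives the maximal singular vector $X=Y=Z=\vc v\vc v^\top$. For even $k$, take the normalized indicators of $e^{ck}$ sets of size $k/2$ whose pairwise intersections have size at most $3k/8$. This gives $e^{c\sqrt n}$ nonnegative maximal singular vectors at mutual distance more than $0.9$.
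\end{ex}

For $p<q$ the identity needs at least $n$ balls of small constant radius. We do not know whether, at a fixed relative radius, a quasi-polynomial number of balls always suffices in Theorem \ref{main}.

\section{Computation of the norm and of the singular vectors}\label{computation}

The algorithm for matrices carries out the construction of Section \ref{decay}.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\centerline{Covering method for $\norm A_{p\to q}$}
\smallskip\hrule\smallskip
\underline{Input:} $A\ge0$ and $1<p<q<\infty$.\\
\underline{Initialization:} $T,s$ as in Proposition \ref{local}; $N=2^{4T+1}$; $R,s'$ as in the proof of Theorem \ref{main}.
\begin{enumerate}
\item List the outputs $\cL$ of all programs of length at most $N$ with rules (R1)--(R4).
\item For every $R$-tuple from $\cL$, form $\vc u$ as in \eqref{weight} and list $\cM(A,\vc u,s')$. Let $\cN$ be the set of differences of two listed vectors.
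\item For every $\vc z\in\cN$ with $A^\top\psi_q(\vc z)\ne0$, normalize $\psi_{p'}\big(A^\top\psi_q(\vc z)\big)$ in $\ell^p$.
\end{enumerate}
\underline{Output:} $\cN$, and the vector $\vc x$ from step 3 with the largest $\norm{A\vc x}_q$.
\end{minipage}}
\end{center}

The count at the end of Section \ref{decay} bounds the number of programs, tuples and grid points, and each of them is processed with a number of operations polynomial in $n$, $N$ and $R$. This gives the running time in Theorem \ref{main}.

\begin{rmq}
Exact arithmetic is not needed. Whenever a rule produces $Q$, we may store a rational distribution $\bar Q\ge(1-1/n)Q$ with positive entries of $O(\log n)$ bits, obtained by mixing with the uniform distribution and rounding. The proofs use the result of a rule only through upper bounds on its cross entropies, and rounding adds at most $2/n$ to these. Since $\zeta\ge1/L$, the inequalities derived from stability remain true with $2\zeta$ in place of $\zeta$, which changes only constants. In Proposition \ref{net}, it suffices to compute the singular value decomposition of a contraction with an error that is a small multiple of $\theta$. The last estimate of that proof leaves room for this error.
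\end{rmq}

\begin{proof}[Proof of Corollary \ref{scheme}]
Assume $\norm A_{p\to q}=1$, and let $\epsilon_n\to0$ be the radius in Theorem \ref{main}. Bounded $n$ can be padded with zeros, so we may take $\epsilon_n$ as small as we wish.

i) Let $\vc x^*$ be a maximizer, and choose $\vc z\in\cN$ with $\norm{A\vc x^*-\vc z}_q\le\epsilon_n$. Put $\vc y\coloneqq\psi_q(\vc z/\norm{\vc z}_q)$, so that $\norm{\vc y}_{q'}=1$. The vector $\vc x$ built from $\vc z$ in step 3 satisfies
\[
\norm{A\vc x}_q\ge\ps{\vc y}{A\vc x}=\norm{A^\top\vc y}_{p'}\ge\ps{\vc y}{A\vc x^*}\ge\norm{\vc z}_q-\epsilon_n\ge1-2\epsilon_n .
\]

ii) A normalized singular vector with singular value $\varsigma\ge\epsilon$ satisfies $A\vc x_1=\pm\varsigma\,\psi_{q'}(\vc x_2)$, that is, $\vc x_2=\pm\psi_q(A\vc x_1/\varsigma)$. If $\norm{A\vc x_1-\vc z}_q\le\epsilon_n<\epsilon$, then $\vc z/\norm{\vc z}_q$ is within $2\epsilon_n/\epsilon$ of $A\vc x_1/\varsigma$. The Mazur map $\psi_q$ from the unit sphere of $\ell^q$ to that of $\ell^{q'}$ is uniformly continuous, with a modulus independent of $n$. So one of the vectors $\pm\psi_q(\vc z/\norm{\vc z}_q)$, $\vc z\in\cN\setminus\{0\}$, is within $\epsilon$ of $\vc x_2$. The same argument for $A^\top$ gives a list for $\vc x_1$, and we take the product of the two lists.

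Finally, a polynomial time reduction from 3-SAT to the approximation problem, combined with i), would solve instances with $k$ variables in time $\exp(k^{o(1)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
Use only (R1)--(R3), and take $T\coloneqq\lfloor\delta\log_2n/(2m+4)\rfloor$. Then $N\le2n^{\delta/2}$, and there are at most $(nN)^{O(mN)}$ programs of length at most $N$. For large $n$ they can be enumerated in time $\exp(n^\delta)$. Return the vectors $Q_i^{a_i}$ of an output that attains $\lambda$. By Corollary \ref{ratio}, the ratio is at most $\exp((3m+1)L/T)=\exp(O(m^2/\delta))$.
\end{proof}

\end{document}
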